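# Emission Distribution of Maxwell–Chern–Simons Quanta: Exact Dependence on the Topological Mass and the Massless Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the emission distribution of Maxwell–Chern–Simons (MCS) theory in 2+1 dimensions depends on the Chern–Simons coefficient $\theta$. The source is a conserved current whose charges move freely outside a bounded region of space-time. The distribution is Poissonian with mean $\Gamma/|\theta|+n_0+D\,\mathrm{sgn}\,\theta+\cdots$. We prove that this series converges for every $\theta\neq0$ and compute $\Gamma$, $n_0$ and $D$. The Maxwell distribution is recovered as $\theta\to0$ if and only if the source leaves the distribution of charge over velocities unchanged. We also find the limit law of the emitted energy, and the exact exponential rate at which the Bloch–Nordsieck inclusive probability vanishes.

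## 1 Introduction and motivation

A gauge field can have massive quanta, as Schwinger pointed out in 1962 [1]. In 2+1 dimensions a Chern–Simons term is enough to produce the mass. Deser, Jackiw and Templeton [2] showed that the resulting MCS theory has one excitation of mass $|\theta|$, and that this mass serves as an infrared cut-off.

A classical current coupled to the Maxwell field emits a Poisson-distributed number of photons [3]. Kar [4] studied the same problem for the MCS field and obtained an expression that becomes $0/0$ at $\theta=0$. The Poisson law and the Maxwell limit were recovered there under the condition $\partial_\alpha J_\nu=0$. A constant current emits nothing, so the limit was left undetermined for radiating sources.

Several related results are known. Haller and Lim-Lombridas [5] derived the coupling of the massive mode to a current. For massless planar electrodynamics, Sen [6] found an infrared divergent mass shift, and Boldo, Pimentel and Tomazelli [7] found that the asymptotic states contain infinitely many soft quanta. Classical planar bremsstrahlung was computed in [8].

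Our aim is to obtain the full $\theta$-dependence of the distribution, including sources in which charges scatter. The Poisson form follows from the standard argument of [3], which we recall to fix the normalisation. To our knowledge the following results are new:

- a convergent expansion of the mean in $|\theta|$, with a simple pole and a finite jump at $\theta=0$;
- a necessary and sufficient condition for the Maxwell limit, replacing the condition of [4], with the sharp rate of convergence;
- closed forms of all terms that do not vanish with $\theta$, for an arbitrary scattering trajectory of a point charge;
- the limit law and the lower large deviations of the emitted energy.

Section 2 gives the polarisation vector. Section 3 treats the propagator and the S matrix and then derives these results. Section 4 discusses their meaning.

## 2 Polarisation vector in the MCS theory

We use $\eta=\mathrm{diag}(1,-1,-1)$, $\epsilon^{012}=1$ and $\epsilon(a,b,c)=\epsilon^{\mu\nu\rho}a_\mu b_\nu c_\rho$. The free Lagrangian is

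$$\mathscr L=-\tfrac14F^{\mu\nu}F_{\mu\nu}+\tfrac\theta2\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho ,\qquad m=|\theta|>0. \tag{1}$$

Both signs of $\theta$ are allowed. In the Lorenz gauge a plane wave $\chi e^{-ik\cdot x}$ obeys

$$(k^2+\theta M)\chi=0,\qquad (Mv)^\nu=i\epsilon^{\nu\alpha\beta}k_\alpha v_\beta . \tag{2}$$

On vectors orthogonal to $k$ one has $M^2=k^2$. The solutions with $k^2=0$ are pure gauge.

For $k=(m,0,0)$ we have $(Mv)^1=imv^2$ and $(Mv)^2=-imv^1$. Hence there is exactly one polarisation, $(0,1,i\,\mathrm{sgn}\,\theta)$. Write $k=(\omega,\kappa\,\mathbf e_\parallel)$, where $\kappa=\sqrt{\omega^2-m^2}$, $\mathbf e_\parallel=(\cos\varphi,\sin\varphi)$ and $\mathbf e_\perp=(-\sin\varphi,\cos\varphi)$. A rotation and a boost give

$$\chi(k)=\frac1m(\kappa,\omega\,\mathbf e_\parallel)+i\,\mathrm{sgn}\,\theta\,(0,\mathbf e_\perp),\qquad \chi^*\cdot\chi=-2. \tag{3}$$

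In the rest frame, and hence in every frame,

$$(1-M/\theta)v=-\chi\,(\chi^*\cdot v)\qquad\text{if }k\cdot v=0. \tag{4}$$

Up to a pure gauge, the free field is [2, 5]

$$A=\int d\mu_m\,\big[\chi\,a(k)e^{-ik\cdot x}+\text{h.c.}\big],\qquad d\mu_m=\frac{d^2k}{(2\pi)^22\omega}=\frac{d\omega\,d\varphi}{8\pi^2}\quad(\omega\ge m), \tag{5}$$

with $[a(k),a^\dagger(k')]=(2\pi)^22\omega\,\delta^2(\mathbf k-\mathbf k')$. The normalisation (3) is the one for which the field energy equals $\int d\mu_m\,\omega\,a^\dagger a$.

## 3 The probability distribution

We add $A_\mu J^\mu$ to (1) and describe the source by the changes in the velocities of its charges. Let $y$ be a space-time point and $u$ a future-directed unit timelike vector. Consider a functional

$$\sigma[\phi]=\int\phi(y,u)\,d\sigma_0+\sum_{i=1,2}\int\frac{\partial\phi}{\partial u^i}\,d\sigma_i , \tag{6}$$

where $\sigma_0,\sigma_1,\sigma_2$ are finite real measures of compact support. We require $\sigma[\phi]=0$ whenever $\phi$ is independent of $u$, which expresses charge conservation. A *scattering current* is a current of the form

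$$J^\mu(x)=J^\mu_{\rm unif}(x)+\sigma\Big[u^\mu\int_0^\infty ds\,\delta^3(x-y-su)\Big]. \tag{7}$$

Here $J_{\rm unif}$ describes charges in uniform motion at all times, with speeds bounded away from 1. It does not radiate.

This class contains the following sources, their sums, and their convolutions with compactly supported profiles.

1. *Any conserved $C^1$ current of compact support.* Expand $J=\sum_{r=1}^3u_r\rho_r$ in a basis of future unit timelike vectors, and take $\sigma[\phi]=\sum_r\int d^3y\,(u_r\cdot\partial\rho_r)\,\phi(y,u_r)$.
2. *A point charge $e$ on a piecewise smooth timelike world line that is straight outside a bounded region.* Take the line integral $\sigma[\phi]=e\int du^i\,\partial\phi/\partial u^i$ along $(x(s),u(s))$. At a sudden deflection, $u$ runs from its old to its new value with $x$ fixed.

Let $q$ be the restriction of $\sigma$ to functions of $u$ alone. It is the final minus the initial distribution of charge over velocities. In the first example $q=0$. In the second $q=e(\delta_{u_+}-\delta_{u_-})$, where $u_-$ and $u_+$ are the initial and final velocities.

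For $k\ne0$ in the closed forward cone, the transform $J(k)=\int d^3x\,e^{ik\cdot x}J(x)$ and the real soft factor $j(k)$ are

$$J(k)=i\,\sigma\Big[\frac{u\,e^{ik\cdot y}}{k\cdot u}\Big],\qquad j(k)=q\Big[\frac{u}{k\cdot u}\Big]. \tag{8}$$

Both are orthogonal to $k$. On the support of $\sigma$ the ratio $k\cdot u/\omega$ is bounded below by a positive constant. Therefore, componentwise,

$$|J|,\ |j|\le C/\omega,\qquad |J-ij|\le C. \tag{9}$$

Throughout, the current is fixed and $C$ denotes constants independent of $\theta$.

### 3.1 Calculation of the propagator

The field equation is $(k^2+\theta M)A=J$. The potential and the dual field strength $-MA$ are therefore

$$A=\Big[\frac{1-M/\theta}{k^2-m^2}+\frac{M}{\theta k^2}\Big]J,\qquad -MA=\frac{\theta-M}{k^2-m^2}\,J. \tag{10}$$

The massless pole is absent from the field strength.

The out field minus the in field equals the retarded minus the advanced solution. This difference replaces $(k^2-m^2)^{-1}$ by $-2\pi i\,\mathrm{sgn}(k^0)\,\delta(k^2-m^2)$. Using (4), (5) and $-M\chi=\theta\chi$, we obtain

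$$a_{\rm out}(k)=a_{\rm in}(k)+f(k),\qquad f=i\,\chi^*\cdot J. \tag{11}$$

### 3.2 S matrix and probability distribution

Put $W_\theta=|f|^2$. Equation (4) gives a covariant expression for it, and (3) with $\omega J^0=\kappa J_\parallel$ gives a second one:

$$W_\theta=-J^*\cdot J+\frac i\theta\,\epsilon(J^*,k,J)=\Big|J_\perp+\frac{i\theta}{\omega}J_\parallel\Big|^2. \tag{12}$$

By (9), $W_\theta\le C/\omega^2$, so $f$ is square integrable. The shift (11) is thus implemented by the unitary operator $S=\exp\int d\mu_m(fa^\dagger-f^*a)$.

The in vacuum is a coherent state of the out quanta. Up to a phase, its $n$-particle amplitude is $e^{-\bar n/2}f(k_1)\cdots f(k_n)$, where $\bar n=\int d\mu_m|f|^2$. The emitted momenta therefore form a Poisson process of intensity $W_\theta\,d\mu_m$. In particular,

$$p_n(\theta)=e^{-\bar n}\frac{\bar n^{\,n}}{n!},\qquad \bar n(\theta)=\int d\mu_m\,W_\theta<\infty. \tag{13}$$

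In Maxwell theory the corresponding mean is $\bar n_{\rm M}=\int d\mu_0\,|J_\perp|^2$.

### 3.3 Calculation of the mean

Let $\langle\!\langle\Phi\rangle\!\rangle$ denote $\sigma$ applied to $\Phi(y,u;y',u')$ in both pairs of variables. Put $z=y-y'$ and define

$$K_m=\int d\mu_m\,\frac{\cos k\cdot z}{(k\cdot u)(k\cdot u')},\qquad X(m)=-\langle\!\langle u\cdot u'\,K_m\rangle\!\rangle,\qquad Y(m)=\langle\!\langle\epsilon(u,z,u')\,K_m\rangle\!\rangle. \tag{14}$$

The integrand and its $u,u'$ derivatives are bounded by $C/\omega^2$, so the integrations can be exchanged. Terms that are odd under exchange of the two pairs drop out. By (8), the first term of (12) thus contributes $X(m)$ to $\bar n$.

The second term of (12) is $k\cdot V/\theta$, where

$$V^\nu=i\epsilon^{\mu\nu\rho}J^*_\mu J_\rho=\Big\langle\!\!\Big\langle\epsilon^{\mu\nu\rho}u_\mu u'_\rho\,\frac{\sin k\cdot z}{(k\cdot u)(k\cdot u')}\Big\rangle\!\!\Big\rangle .$$

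The flux of $V$ through the mass shell is $2(2\pi)^2\int d\mu_m\,k\cdot V$, and we compute it by Gauss's theorem. Derivatives of the denominators produce $\epsilon(u,u,u')$ or $\epsilon(u,u',u')$, which vanish. Hence

$$\frac{\partial V^\nu}{\partial k^\nu}=\Big\langle\!\!\Big\langle\epsilon(u,z,u')\frac{\cos k\cdot z}{(k\cdot u)(k\cdot u')}\Big\rangle\!\!\Big\rangle . \tag{15}$$

Integrate (15) over the region $0<k^2<m^2$, $\delta<\omega<\Lambda$. Apart from the mass shell, its boundary has three parts.

- On the light cone, $J^*$, $k$ and $J$ all lie in the two-dimensional space orthogonal to $k$. So $k\cdot V=0$ and there is no flux.
- The disc $\omega=\delta$ has area $\pi\delta^2$. The term of $V$ quadratic in $j$ vanishes by antisymmetry, so (9) gives $|V|\le C/\delta$. This flux tends to zero with $\delta$.
- The annulus $\omega=\Lambda$ has area $\pi m^2$, and $|V|\le C/\Lambda^2$ there. This flux tends to zero as $\Lambda\to\infty$.

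In the interior, $d^3k=2(2\pi)^2\lambda\,d\lambda\,d\mu_\lambda$ with $\lambda^2=k^2$, and (15) is absolutely integrable. We arrive at the exact formula

$$\boxed{\ \bar n(\theta)=X(|\theta|)+\frac1\theta\int_0^{|\theta|}\lambda\,Y(\lambda)\,d\lambda\ } \tag{16}$$

### 3.4 Expansion in the mass and the Maxwell limit

We first show that $mX(m)$ and $mY(m)$ extend to entire functions. Use Feynman's formula

$$\frac1{(k\cdot u)(k\cdot u')}=\int_0^1\frac{d\xi}{(k\cdot w)^2},\qquad w=\xi u+(1-\xi)u',$$

and carry out the derivatives in (6). Then $X$ and $Y$ become finite sums of integrals, against finite measures of compact support in $(z,w)$, of

$$I(m)=\int d\mu_m\,\frac{P(k)\cos k\cdot z}{(k\cdot w)^{d+2}} .$$

Here $P$ is a homogeneous polynomial of degree $d\le2$. Since $w^2\ge1$, we may normalise $w$ and pass to its rest frame, with all parameters staying bounded. There

$$4\pi I(m)=\int_m^\infty\frac{G(\omega,m)}{\omega^{d+2}}\,d\omega,\qquad G=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,P(k)\cos k\cdot z .$$

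The angular average is even in $\kappa$, and $\kappa^2=\omega^2-m^2$. So $G$ is an entire function of the form

$$G=\sum g_{ab}\,\omega^am^{2b},\qquad a+2b-d\in\{0,2,4,\dots\}.$$

Split the integral at an arbitrary $R>m$. For complex $|m|<R\le\omega$ one has $|\kappa|\le\sqrt2\,\omega$ and $|\mathrm{Im}\,\kappa|\le|m|$, so $|G|\le C_R\,\omega^d$. The integral from $R$ to $\infty$ is therefore holomorphic in $|m|<R$. The remaining part is

$$\sum g_{ab}\,\frac{m^{2b}R^{a-d-1}-m^{a+2b-d-1}}{a-d-1}.$$

No logarithm occurs, because $a-d-1$ is odd. The lowest power is $m^{-1}$, and the series converges absolutely. All bounds are uniform in $z$ and $w$, and $R$ is arbitrary. This proves the claim.

To find the leading coefficients, write $\cos k\cdot z=1+(\cos k\cdot z-1)$ in (14), and let $\cosh\zeta=u\cdot u'$. The first part gives

$$\frac1{4\pi m}\int_0^1\frac{d\xi}{w^2}=\frac1{4\pi m}\,\frac{\zeta}{\sinh\zeta}.$$

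In the second part, the integrand and its $u,u'$ derivatives are bounded by $C\min(1,\omega^{-2})$. Dominated convergence therefore applies as $m\to0$, also inside $\langle\!\langle\cdot\rangle\!\rangle$. Since $\int_0^\infty(\cos\omega t-1)\,\omega^{-2}d\omega=-\pi|t|/2$, the limit is

$$L=-\frac1{16\pi}\int_0^{2\pi}d\varphi\,\frac{|\ell\cdot z|}{(\ell\cdot u)(\ell\cdot u')},\qquad \ell=(1,\mathbf e_\parallel). \tag{17}$$

Substitution in (16) gives the main result.

**Theorem 1.** *For every scattering current, the distribution is Poissonian with mean*

$$\boxed{\ \bar n(\theta)=\frac{\Gamma}{|\theta|}+n_0+D\,\mathrm{sgn}\,\theta+\sum_{l\ge1}\big(n_l+D_l\,\mathrm{sgn}\,\theta\big)|\theta|^l\ } \tag{18}$$

*The series converges for all $\theta\neq0$, and*

$$\Gamma=-\frac{\langle\!\langle\zeta\coth\zeta\rangle\!\rangle}{4\pi},\qquad n_0=-\langle\!\langle u\cdot u'\,L\rangle\!\rangle=\int d\mu_0\,\big(|J_\perp|^2-j_\perp^2\big), \tag{19}$$

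$$D=\frac1{4\pi}\Big\langle\!\!\Big\langle\epsilon(u,z,u')\frac{\zeta}{\sinh\zeta}\Big\rangle\!\!\Big\rangle,\qquad D_1=\tfrac12\langle\!\langle\epsilon(u,z,u')\,L\rangle\!\rangle. \tag{20}$$

We next decide when the pole is absent. By construction,

$$\frac\Gamma m=\int d\mu_m\,(-j\cdot j),\qquad -j\cdot j=j_\perp^2+\frac{m^2}{\omega^2}j_\parallel^2\ge0. \tag{21}$$

If $\Gamma=0$, then $j$ vanishes on the mass shell. Its time component gives $q[(1-\mathbf v\cdot\mathbf u/u^0)^{-1}]=0$ for all $|\mathbf v|<1$. Expanding in $\mathbf v$ shows that $q$ annihilates every polynomial in $\mathbf u/u^0$. Polynomials are dense in $C^1$ on a closed disc, so $q=0$.

Conversely, let $q=0$. Then $j=0$, so $\Gamma=0$ and $n_0=\bar n_{\rm M}$. Also $D=0$, because after writing $z=y-y'$ each term in $D$ is independent of either $y$ or $y'$.

Two Poisson laws satisfy $\sum_n|p_n-p_n'|\le2|\bar n-\bar n'|$. We have thus proved the following criterion.

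**Theorem 2.** *The $p_n(\theta)$ tend to a probability distribution as $\theta\to0$ if and only if $q=0$. In that case the limit is the Maxwell distribution $p^{\rm M}_n$, and $\sum_n|p_n(\theta)-p_n^{\rm M}|=O(|\theta|)$. If $q\ne0$, then $\Gamma>0$ and, for each fixed $n$,*

$$p_n(\theta)=\frac1{n!}\Big(\frac{\Gamma}{|\theta|}\Big)^n\exp\Big(-\frac\Gamma{|\theta|}-n_0-D\,\mathrm{sgn}\,\theta\Big)\big(1+O(|\theta|)\big).$$

### 3.5 Emission by point charges

Along a world line, $du^i\,\partial\phi/\partial u^i=d\phi-(u\cdot\partial_y\phi)\,ds$. If $u\cdot\partial_y\phi=0$, then $\sigma[\phi]$ reduces to end-point terms. The functions defining $\Gamma$ and $D$ have this property in each pair of variables.

For any finite number of charges, label the asymptotic lines by $a$. Let $u_a$ be the velocity of line $a$ and $y_a$ a point on it. Put $q_a=e_a$ for outgoing lines and $q_a=-e_a$ for incoming lines. Then

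$$\Gamma=-\frac1{4\pi}\sum_{a,b}q_aq_b\,\zeta_{ab}\coth\zeta_{ab},\qquad D=\frac1{4\pi}\sum_{a,b}q_aq_b\,\epsilon(u_a,y_a-y_b,u_b)\frac{\zeta_{ab}}{\sinh\zeta_{ab}}. \tag{22}$$

The functions of $\zeta_{ab}$ equal 1 at $\zeta_{ab}=0$.

For a single charge we can also evaluate $n_0$. We need the identity

$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{\ell}{(\ell\cdot u)(\ell\cdot u')}=\frac{u+u'}{1+u\cdot u'}. \tag{23}$$

To prove it, differentiate $\int\frac{d\varphi}{2\pi}(\ell\cdot w)^{-1}=(w^2)^{-1/2}$ in $w$ and use Feynman's formula. The left side becomes $\int_0^1d\xi\,w/(w^2)^{3/2}$, which is a multiple of $u+u'$ by symmetry. Its product with $u$ is 1, and this fixes the multiple.

Two points of one world line are causally related, so $\ell\cdot z$ does not change sign with $\varphi$. Equations (17) and (23) then give

$$L=-\frac{|z\cdot(u+u')|}{8(1+u\cdot u')}. \tag{24}$$

Put $g(u,u')=(u\cdot u')(u+u')/(1+u\cdot u')$. In terms of proper time,

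$$n_0=\frac{e^2}4\iint_{s>s'}ds\,ds'\,\big(x(s)-x(s')\big)\cdot\partial_s\partial_{s'}\,g\big(u(s),u(s')\big).$$

Insert $x(s)-x(s')=\int_{s'}^su(r)\,dr$ and integrate first over $s>r$ and $s'<r$. This step also covers sudden deflections. With $u=u(r)$ it gives

$$n_0=\frac{e^2}4\int dr\;u\cdot\big[g(u_+,u)-g(u,u)-g(u_+,u_-)+g(u,u_-)\big].$$

Since $g$ is symmetric and $u\cdot g(u,u')=u\cdot u'$, the integrand equals $u\cdot(u_++u_-)/(1+u_+\cdot u_-)-1$. Combining this with (22) proves the following.

**Theorem 3.** *Let $y_-$ and $y_+$ be points of the world line before and after all acceleration, and let $\tau$ be the proper time between them. Let $\cosh\zeta=u_+\cdot u_-$. Then*

$$\boxed{\ \bar n(\theta)=\frac{e^2}{2\pi|\theta|}(\zeta\coth\zeta-1)+\frac{e^2}{4}(T-\tau)+\frac{e^2}{2\pi}\,\zeta\,b\;\mathrm{sgn}\,\theta+O(|\theta|)\ } \tag{25}$$

*where*

$$T=\frac{(y_+-y_-)\cdot(u_++u_-)}{1+u_+\cdot u_-},\qquad b=\frac{\epsilon(u_-,\,y_+-y_-,\,u_+)}{\sinh\zeta}.$$

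*Here $b$ is the signed distance between the two asymptotic lines, and $\zeta b=0$ if $u_+=u_-$.*

The rate in Theorem 2 cannot be improved. To see this, let the charge start at rest at the origin and return to rest there, along a smooth loop of signed area $\mathcal A$. Put

$$h=\epsilon(u,z,u'),\qquad \Psi=h\,\frac{z\cdot(u+u')}{1+u\cdot u'}.$$

Then $u\cdot\partial_z\Psi=u'\cdot\partial_z\Psi=h$ and $u\cdot\partial_zh=u'\cdot\partial_zh=0$. These relations convert the velocity derivatives in (20) into total derivatives along the world line:

$$D_1=-\frac{e^2}8\iint_{s>s'}ds\,ds'\,\big(\partial_s\partial_{s'}\Psi+\partial_sh-\partial_{s'}h\big).$$

There are no boundary terms at $s=s'$, because $h$ is linear and $\Psi$ is quadratic in $z$. The first term leaves only $\Psi$ evaluated on the two end points, which vanishes as $u_+=u_-$. Each of the other two gives $-\oint\mathbf x\times d\mathbf x=-2\mathcal A$. Hence

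$$\bar n(\theta)-\bar n(-\theta)=e^2\mathcal A\,\theta+O(\theta^2). \tag{26}$$

For $\mathcal A\ne0$, the probabilities $p_0(\theta)$ and $p_0(-\theta)$ already differ at first order.

### 3.6 Distribution of the emitted energy

Let $E$ be the total energy of the emitted quanta. Their individual energies form a Poisson process on $\omega\ge m$ with density $\nu_\theta(\omega)=\int d\varphi\,W_\theta/8\pi^2$.

The function $\omega^2(-j\cdot j)$ depends only on $\mathbf k/\omega$, and is smooth on the closed unit disc. Denote its integral against $d\varphi/8\pi^2$ by $B(r)$, where $r=m/\omega$. Then $B$ is continuous and nonnegative on $[0,1]$, and

$$B(r)=\alpha+O(r^2),\qquad \alpha=\frac1{8\pi^2}\int_0^{2\pi}d\varphi\,j_\perp(\ell)^2. \tag{27}$$

For a single charge, (23) gives $\alpha=\frac{e^2}{4\pi}(u_+^0+u_-^0)\tanh^2\frac\zeta2$, which is positive whenever $u_+\neq u_-$.

By (9), (12) and (21),

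$$\nu_\theta(\omega)=\frac{B(m/\omega)}{\omega^2}+\rho_\theta(\omega),\qquad |\rho_\theta|\le C\min(\omega^{-1},\omega^{-2}). \tag{28}$$

As $\theta\to0$, $\nu_\theta$ converges pointwise to the Maxwell density $\nu_0$, and $\rho_\theta$ converges to $\rho_0=\nu_0-\alpha/\omega^2$.

Fix an energy scale $\omega_0$. The Poisson property gives

$$\ln\langle e^{itE}\rangle=\int_m^\infty\nu_\theta\,\big(e^{it\omega}-1-it\omega\,1_{\omega<\omega_0}\big)\,d\omega+it\int_m^{\omega_0}\omega\,\nu_\theta\,d\omega. \tag{29}$$

For fixed $t$ the first integrand is bounded by a multiple of $\min(1,\omega^{-2})$, so the first integral converges as $\theta\to0$. By (27) and (28), the second integral is $\alpha\ln(\omega_0/m)+E_0+o(1)$, where

$$E_0=\int_0^1\frac{B(r)-\alpha}{r}\,dr+\int_0^{\omega_0}\omega\,\rho_0\,d\omega .$$

Lévy's continuity theorem now shows that $E-\alpha\ln(\omega_0/m)$ converges in distribution.

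Next let $\alpha>0$ and fix a resolution $\Delta>0$. We estimate $\Pr(E\le\Delta)$ by Cramér's exponential change of measure [9]. For fixed $t>0$, (28) gives

$$m\ln\langle e^{-tE/m}\rangle=-\psi(t)+O\big(m\ln(\omega_0/m)\big),\qquad \psi(t)=\int_0^1B(r)\big(1-e^{-t/r}\big)\,dr. \tag{30}$$

Because $B(0)>0$, the derivative $\psi'$ decreases strictly from $\infty$ to $0$. Let $t_*$ solve $\psi'(t_*)=\Delta$. Markov's inequality gives

$$\limsup_{\theta\to0}\,m\ln\Pr(E\le\Delta)\le t_*\Delta-\psi(t_*).$$

For the lower bound, take $t>t_*$ and reweight the probabilities by $e^{-tE/m}/\langle e^{-tE/m}\rangle$. The reweighted process is Poissonian with density $\nu_\theta e^{-t\omega/m}$. By (28), its total energy has mean $\psi'(t)+O(m)$ and variance $O(m)$. For $0<\delta<\Delta-\psi'(t)$, Chebyshev's inequality then gives

$$\Pr(E\le\Delta)\ge\langle e^{-tE/m}\rangle\,e^{t(\psi'(t)-\delta)/m}\,(1-o(1)).$$

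Letting $\theta\to0$, then $\delta\to0$ and $t\downarrow t_*$, we reach the upper bound. The resulting exponent is nonzero because $\psi$ is strictly concave and $\psi(0)=0$.

**Theorem 4.** *For every scattering current, $E-\alpha\ln(\omega_0/|\theta|)$ converges in distribution as $\theta\to0$. The limit has characteristic function*

$$\exp\Big[itE_0+\int_0^\infty\nu_0(\omega)\big(e^{it\omega}-1-it\omega\,1_{\omega<\omega_0}\big)\,d\omega\Big].$$

*If $\alpha>0$, then for every $\Delta>0$*

$$\lim_{\theta\to0}|\theta|\ln\Pr(E\le\Delta)=-\max_{t>0}\big[\psi(t)-t\Delta\big]<0. \tag{31}$$

For a collision at a single space-time point with $\alpha>0$, one has $\nu_0=\alpha/\omega^2$. The limit is then the Landau distribution, known from ionisation losses [10].

## 4 Discussion

The indeterminate term in [4] has the form $\theta^{-1}[\delta(k^2)-\delta(k^2-\theta^2)]$ times a parity-odd factor. Section 3.3 evaluates this combination as a flux. It has finite one-sided limits, and no condition $\partial_\alpha J_\nu=0$ is needed. The topological mass makes the mean finite for every scattering current.

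The actual obstruction to the Maxwell limit is the parity-even pole $\Gamma/|\theta|$. Its residue contains the same cusp function that multiplies the infrared logarithm in 3+1 dimensions [11].

The limit can fail even when Maxwell theory has no infrared problem. Let a charge at rest burst into a uniform expanding ring. By symmetry $J_\perp=0$, so no Maxwell photon is emitted. Yet $q\neq0$, and the MCS mean is exactly $\Gamma/|\theta|$ with $\Gamma>0$. By Theorem 4, the total energy of these quanta tends to the constant $\int_0^1B(r)\,dr/r>0$.

The sign of the Chern–Simons term also leaves a finite trace. By (18), $\bar n(\theta)-\bar n(-\theta)\to2D$ and $p_0(\theta)/p_0(-\theta)\to e^{-2D}$ as $\theta\downarrow0$. For one charge, $D\ne0$ exactly when its two asymptotic lines are skew.

When $u_+=u_-$, Theorems 2 and 3 give an exact statement about planar Maxwell theory, namely $\bar n_{\rm M}=\frac{e^2}4(T-\tau)$. On a round trip, the mean photon number is thus $e^2/4$ times the age difference in the twin paradox. This local form is related to the known vanishing of the massless anticommutator at timelike separation in odd dimensions [12].

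In 3+1 dimensions, the probability of radiating a total energy below $\Delta$ stays positive when the photon mass is removed [11, 13]. Equation (31) shows that in the plane it vanishes exponentially in $1/|\theta|$ whenever $\alpha>0$. This quantifies the observation in [7] that the Bloch–Nordsieck sum is insufficient in three dimensions. The effect comes from the accumulated energy of soft quanta, since the probability that no single quantum exceeds $\Delta$ has the positive limit $\exp(-\int_\Delta^\infty\nu_0\,d\omega)$.

All these results concern a prescribed current held fixed as $\theta$ varies. Recoil and vacuum polarisation are not included.

## References

[1] J. Schwinger, *Gauge invariance and mass*, Phys. Rev. 125 (1962) 397.

[2] S. Deser, R. Jackiw and S. Templeton, *Topologically massive gauge theories*, Ann. Phys. 140 (1982) 372.

[3] R. J. Glauber, *Some notes on multiple-boson processes*, Phys. Rev. 84 (1951) 395; C. Itzykson and J.-B. Zuber, *Quantum Field Theory*, McGraw-Hill (1980), Ch. 4.

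[4] T. Kar, *Emission distribution for the quantas of Maxwell-Chern-Simon gauge field coupled to external current*, arXiv:2110.11663.

[5] K. Haller and E. Lim-Lombridas, *Maxwell-Chern-Simons theory in covariant and Coulomb gauges*, arXiv:hep-th/9409133.

[6] D. Sen, *Infrared divergences and confinement in massive (2+1)-dimensional QED*, Phys. Rev. D 41 (1990) 1227.

[7] J. L. Boldo, B. M. Pimentel and J. L. Tomazelli, *Remarks on infrared dynamics in QED₃*, arXiv:hep-th/9907161.

[8] D. V. Gal'tsov, E. Yu. Melkumova and R. Kerner, *Axion bremsstrahlung from collisions of global strings*, arXiv:astro-ph/0310718.

[9] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer (1998), Ch. 2.

[10] L. D. Landau, *On the energy loss of fast particles by ionization*, J. Phys. (USSR) 8 (1944) 201.

[11] S. Weinberg, *Infrared photons and gravitons*, Phys. Rev. 140 (1965) B516.

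[12] H. Ooguri, *Spectrum of Hawking radiation and the Huygens principle*, Phys. Rev. D 33 (1986) 3573.

[13] F. Bloch and A. Nordsieck, *Note on the radiation field of the electron*, Phys. Rev. 52 (1937) 54.
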